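\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Recognizing all 3--manifold groups]{Recognizing all 3--manifold groups using the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves, Manning and Wilton proved that the fundamental groups of closed geometric 3--manifolds can be recognized from a finite presentation and a solution to the word problem. We prove the same for the fundamental groups of arbitrary compact 3--manifolds. The manifolds need not be geometric, irreducible or orientable, and their boundary is unrestricted. It follows, for example, that one can decide whether a one-relator group is a 3--manifold group.
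\end{abstract}

\maketitle

\section{Introduction}

A finite presentation gives little access to the group that it defines. By theorems of Adyan and Rabin \cite{Ad,Ra}, no algorithm can tell from a presentation whether the group is trivial, or free, or the fundamental group of a 3--manifold. Their proofs use groups with unsolvable word problem, so one may ask how much of the difficulty remains when a solution to the word problem is supplied.

Several positive answers are known. With such a solution one can decide whether a closed 3--manifold is hyperbolic \cite{Man}, whether a finitely presented group is free or a limit group \cite{GW}, and whether a finitely presented group without 2--torsion is a free product \cite{To}. The closest predecessor of this paper is the work of Groves, Manning and Wilton \cite{GMW}, who recognized the fundamental groups of closed \emph{geometric} 3--manifolds. They announced a sequel treating all closed 3--manifolds. That sequel is also described as forthcoming in the survey \cite{AFW}, and to our knowledge it has not appeared. We prove the announced statement, and we remove the assumption that the manifold is closed.

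\begin{theorem}\label{t:intro}
There is an algorithm that takes a finite presentation of a group $G$ and a solution to its word problem, and decides whether $G$ is the fundamental group of a compact 3--manifold. If it is, the algorithm constructs such a manifold.
\end{theorem}

We call these groups \emph{3--manifold groups}. By Scott's theorem \cite{Sc}, they include every finitely generated fundamental group of a non-compact 3--manifold, and the class is closed under passing to finitely generated subgroups. The versions for closed manifolds are stated in Theorem \ref{t:main}.

Boundary is a real source of difficulty, since a manifold with boundary is not determined by its group and the boundary subgroups are not part of the input. It is also the relevant case for groups of dimension two, as in the first part of the next corollary.

\begin{corollary}
One can decide whether a finite presentation defines a 3--manifold group, provided that the presentation has one relator, or is known to define a residually finite group, or is known to define a hyperbolic group.
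\end{corollary}
\begin{proof}
The word problem is uniformly solvable in each of these three classes.
\end{proof}

The main step concerns a one-ended group $G$. If $G$ is a 3--manifold group, then it acts on a tree dual to the characteristic annuli and tori. We show that the displacement of the generators in this tree can be bounded \emph{without knowing whether the manifold exists} (Proposition \ref{p:bound}). This leads to a finite list of candidates for the tree, which we test one vertex at a time.

Several ideas are borrowed. Playing a search for splittings against a compactness argument goes back to work of Sela \cite{Se} and Dahmani--Groves \cite{DGr} on the isomorphism problem, and the compactness argument is that of Bestvina and Paulin \cite{Be,Pa}. The use of the Margulis lemma to rule out representations comes from \cite{Man}. Touikan \cite{To} has an effective finiteness theorem for acylindrical tracks, which is close in spirit to Proposition \ref{p:bound}; it does not apply directly, because the splittings we need may fail to be dual to tracks in the presentation complex. The folding that repairs this failure is related to the trees of cylinders of Guirardel and Levitt \cite{GLcyl}.

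\section{Recognition modulo the word problem}

The following notion is due to Groves, Manning and Wilton.

\begin{definition}
A class $\cC$ of finitely presented groups is \emph{recursive modulo the word problem} if, for every set $\cD$ of finite presentations with uniformly solvable word problem, there are two recursively enumerable sets of presentations whose intersections with $\cD$ are $\cD\cap\cC$ and $\cD\smallsetminus\cC$.
\end{definition}

We say that a group is \emph{given} if we have a finite presentation for it and an algorithm that solves its word problem. A class is recursive modulo the word problem exactly when membership can be decided for given groups. One implication is clear. For the other, encode the number $i$ of the word-problem algorithm in the presentation, by adding a generator $x$ and relators $x$ and $x^i$, and let $\cD$ consist of the presentations so obtained.

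\begin{theorem}\label{t:main}
The fundamental groups of each of the following kinds of manifold form a class that is recursive modulo the word problem:
\begin{enumerate}
\item compact 3--manifolds;
\item closed 3--manifolds;
\item closed orientable 3--manifolds;
\item closed aspherical 3--manifolds.
\end{enumerate}
\end{theorem}

We obtain no bound on the running time. We shall use the following results of \cite{GMW}.

\begin{theorem}[{\cite{GMW}}]\label{t:gmw}
\
\begin{enumerate}
\item\label{g:geom} The fundamental groups of closed geometric 3--manifolds, the free groups, and the closed orientable surface groups each form a class that is recursive modulo the word problem.
\item\label{g:factor} From a finite presentation of $\Gamma$ one can compute a \emph{factor set}: finitely many epimorphisms from $\Gamma$ to finitely presented limit groups, such that every homomorphism from $\Gamma$ to a free group factors through one of them.
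\item\label{g:selberg} From $d$ and a presentation of a finitely generated domain $R$ of characteristic zero, one can compute a bound on the index of some torsion-free subgroup of $GL_d(R)$.
\item\label{g:240} The fundamental group of a closed spherical 3--manifold has a cyclic subgroup of index at most $240$.
\end{enumerate}
\end{theorem}

\subsection{Conventions}
To \emph{guess} is to run through a finite list of possibilities, some of which we may \emph{discard}. To \emph{search} is to enumerate candidates together with certificates. For instance, isomorphisms of finitely presented groups, conjugating elements, and triangulated 3--manifolds with a prescribed fundamental group can all be found by searching, when they exist. An algorithm \emph{reports} a statement only if the statement is true.

Sometimes a subgroup must be torsion-free if the current guess is right. We then search for torsion in parallel with all later steps, and discard the guess if any is found. In proving that the algorithm halts, we may therefore assume that the subgroup is torsion-free.

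If the inputs to a problem are known to fall into finitely many isomorphism classes, then the problem is decidable \emph{by a finite table}: store a representative and the answer for each class, and search for an isomorphism with one of the representatives.

\subsection{Outline}
Section \ref{s:basic} contains general constructions. Section \ref{s:decomp} describes the tree associated to a one-ended 3--manifold group, and Section \ref{s:bound} bounds it. Sections \ref{s:fibred} and \ref{s:hyp} recognize the fibred and the hyperbolic pieces. In Section \ref{s:one} we find the tree and settle the one-ended case. Section \ref{s:many} completes the proofs of Theorems \ref{t:intro} and \ref{t:main}.

\section{Basic constructions}\label{s:basic}

\subsection{Patterns}
Actions on simplicial trees may have inversions. A \emph{morphism} of $G$--trees is an equivariant map sending each edge onto an edge. Splittings are always non-trivial.

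Let $K$ be a finite 2--complex with $\pi_1K=G$. Following Dunwoody \cite{Du}, a \emph{pattern} is a compact graph in $K$ with a neighbourhood that is an interval bundle over it. Its components are \emph{tracks}. The lifted tracks in $\wt K$ are the edges of a \emph{dual tree} $S$, whose vertices are the complementary regions. One-sided tracks correspond to inverted edges.

Suppose that the 2--cells of $K$ are triangles and that $G$ acts on a tree $T$. Any equivariant map $\phi$ from the vertices of $\wt K$ to those of $T$ determines a pattern and a morphism $S\to T$. The pattern meets the image of an edge $ab$ of $\wt K$ in $d(\phi(a),\phi(b))$ points, and is determined by these numbers. This is the \emph{resolution} of $T$.

Two operations on $S$ can be carried out on the pair consisting of $K$ and the pattern. Deleting a track collapses an orbit of edges. To fold two edges $f,f'$ at a vertex equivariantly, take a path in $K$ with a lift that crosses $f$, then $f'$, and no other track. Attach a square to this path along three sides, and join the two crossing points by a new arc of the pattern inside the square. This does not change $\pi_1K$.

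\begin{lemma}\label{l:enum}
Let $\Gamma$ be a given group and $\cC$ a finite family of finitely generated subgroups. One can enumerate finite generating sets of abelian subgroups over which $\Gamma$ splits relative to $\cC$, in such a way that every abelian subgroup over which $\Gamma$ splits relative to $\cC$ contains a conjugate of a group on the list.
\end{lemma}
\begin{proof}
Choose a triangulated $K$ containing disjoint connected subcomplexes that carry the members of $\cC$. Enumerate the two-sided tracks that miss these subcomplexes, and keep those whose image in $\Gamma$ is abelian and which define a non-trivial splitting. The first condition is decided by the word problem. The second is automatic for a non-separating track. For a separating track we have $\Gamma=A*_CB$, and must decide whether $A=C$, and likewise for $B$. If $A$ is non-abelian then $A\neq C$. If $A$ is abelian then $A/C$ is the quotient of $\Gamma$ by the normal closure of $B$, so $A=C$ exactly when $B$ surjects onto $H_1(\Gamma)$.

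Given a splitting relative to $\cC$, resolve it by a map that is constant on each lift of the chosen subcomplexes. The dual tree has no fixed point, so some track of the resolution defines a non-trivial splitting. This proves the last assertion.
\end{proof}

\subsection{Representations}
From a finite presentation of $\Gamma$ one can compute the components over $\bQ$ of $\mathrm{Hom}(\Gamma,GL_d)$, by primary decomposition. This gives finitely many \emph{generic representations} $\rho_i\colon\Gamma\to GL_d(R_i)$, over finitely generated domains of characteristic zero. Every representation $\Gamma\to GL_d(\bC)$ is obtained from some $\rho_i$ by a ring homomorphism $R_i\to\bC$.

\begin{lemma}\label{l:lattice}
Given a finite presentation of $\Gamma$, an integer $d$ and a homomorphism $\bZ^m\to\Gamma$, one can compute the subgroup of $\bZ^m$ that is killed by every representation $\Gamma\to GL_d(\bC)$.
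\end{lemma}
\begin{proof}
Each $R_i$ embeds in $\bC$, so we need the common kernel of the $\rho_i$ on $\bZ^m$. It is therefore enough to compute the multiplicative relations among commuting matrices over a finitely generated field $F$. Extend $F$ and triangularize the matrices simultaneously. The relations among their unipotent parts are the linear relations among the logarithms, and these are found by linear algebra over $\bQ$. It remains to find the relations $\prod\lambda_j^{n_j}=1$ among given elements of $F^*$. The condition $\sum n_j\,d\lambda_j/\lambda_j=0$ in $\Omega_{F/\bQ}$ is linear, and says that the product is algebraic over $\bQ$. This reduces the problem to algebraic numbers, for which the relation lattice has a basis of effectively bounded size \cite{Mas}.
\end{proof}

\subsection{Marked groups}
A \emph{marked group} $(H,w;C_1,\ldots,C_k)$ consists of a finitely presented group $H$, a homomorphism $w\colon H\to\{\pm1\}$, and finitely presented subgroups $C_i$. We write $H_0=\ker w$. It is \emph{given} if $H$ is given and we have presentations of the $C_i$.

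A \emph{realization} is a compact 3--manifold $M$ with disjoint annuli, M\"obius bands, tori or Klein bottles $F_i\subseteq\partial M$, and an isomorphism $\pi_1M\to H$. We require that the orientation character of $M$ corresponds to $w$, and that $\pi_1F_i$ maps isomorphically onto a conjugate of $C_i$. Realizations can be found by searching.

If $G$ is the fundamental group of a finite graph of groups and $w\colon G\to\{\pm1\}$, then each vertex group is marked by $w$ and the incident edge groups.

\begin{lemma}\label{l:glue}
If all these marked groups have realizations, then $G$ is a 3--manifold group.
\end{lemma}
\begin{proof}
The two surfaces that correspond to an edge have the same fundamental group and the same orientation character. For the four surfaces in question, the identification of fundamental groups is therefore induced by a homeomorphism. Glue, and apply van Kampen's theorem.
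\end{proof}

\section{The decomposition of a one-ended group}\label{s:decomp}

In this section, $M$ is a compact 3--manifold whose fundamental group $G$ is one-ended. We recall the annulus--torus decomposition, in the form that is obtained by doubling, and list the properties that we need.

Let $w$ be the orientation character and $G_0=\ker w$. Let $N$ be the cover corresponding to $G_0$, with its boundary spheres capped off. Since $G_0$ is one-ended, $N$ is irreducible and has incompressible boundary. So $\wt N$ is contractible and $G_0$ is torsion-free. If $w$ is non-trivial, the deck involution extends over the caps by coning. Thus $G$ acts on $\wt N$, and the non-trivial point stabilizers are generated by \emph{point reflections}, that is, involutions locally conjugate to $-\mathrm{id}$.

\begin{remark}\label{r:smith}
Non-trivial elements of finite order lie outside $G_0$, so they are involutions. By Smith theory, each has exactly one fixed point in $\wt N$. The conjugacy classes of involutions in $G$ therefore correspond bijectively to the projective planes in $\partial M$.
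\end{remark}

Let $D$ be the double of $N$, or $N$ itself if $N$ is closed. Let $\Phi$ be the finite group generated by the deck involution and the reflection in $\partial N$, whenever these are present. We use geometrization in its equivariant form, which combines Perelman's theorem with results of Meeks--Scott \cite{MS} and Dinkelbach--Leeb \cite{DL}.

\begin{theorem}\label{t:geom}
Let a finite group $\Phi$ act smoothly on a closed orientable aspherical 3--manifold $D$. Either $D$ has a $\Phi$--invariant geometric structure, or there is a $\Phi$--invariant union $\Sigma$ of disjoint $\pi_1$--injective tori and Klein bottles with the following properties. The complement $D\smallsetminus\Sigma$ has a $\Phi$--invariant complete metric of finite volume, modelled on $\bH^3$ or $\bH^2\times\bR$ on each component. If two pieces of the second kind are adjacent in $\wt D$, then their fibre subgroups intersect trivially.
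\end{theorem}

Suppose that $D$ is geometric. If $\Phi$ acts freely, then $G$ is the fundamental group of a closed geometric manifold. Otherwise the geometry is $\bE^3$, $\bH^3$ or $\bH^2\times\bR$. Indeed, $\mathrm{Nil}$ and $\wt{SL_2(\bR)}$ have no orientation-reversing isometries. An orientation-reversing involution of $\mathrm{Sol}$ fixes a hyperbolic plane, which has no compact quotient by a virtually solvable group. In the case of $\bE^3$, the group $G$ is crystallographic of rank 2 or 3.

Call a group \emph{exceptional} if it is the fundamental group of a closed geometric 3--manifold, or contains $\bZ^2$ or $\bZ^3$ with index at most $48$. From now on we assume that $G$ is not exceptional. Then the second alternative of Theorem \ref{t:geom} holds, possibly with $\Sigma=\varnothing$.

The cover $\wt D$ is tiled by the images of $\wt N$ under the group generated by the reflections in the components of $\partial\wt N$, which we call \emph{walls}. A piece, or a component of $\wt\Sigma$, that crosses a wall is invariant under the reflection in it. So it meets $\wt N$ in a connected set, and a component of $\wt\Sigma$ that meets the interior of $\wt N$ does so in a plane or a strip. Let $T$ be the tree dual to these planes and strips. It is a $G$--invariant subtree of the tree $T_D$ dual to $\wt\Sigma$, and may be a point. We call $(w,T)$ a \emph{decomposition} of $G$.

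Within a piece, the walls are disjoint totally geodesic planes. In $\bH^2\times\bR$ they are either all horizontal or all vertical. So each vertex $v$ of $T$ has one of three types.
\begin{itemize}
\item[(H)] The group $G_v$ is a non-elementary discrete subgroup of $\Isom(\bH^3)$. It acts with finite covolume on a convex region bounded by walls.
\item[(I)] The group $G_v$ acts on $\bH^2\times[0,1]$, and acts on $\bH^2$ faithfully and with finite covolume.
\item[(S)] The group $G_v$ acts with finite covolume on $\Omega\times\bR$, where $\Omega\subseteq\bH^2$ is convex and bounded by geodesics. The kernel $Z_v$ of the action on $\bH^2$ is an infinite cyclic group of translations, and $Q_v=G_v/Z_v$ is discrete.
\end{itemize}
For types H and I, put $Z_v=1$ and $Q_v=G_v$. The edges $e$ at $v$ correspond to distinct cusps in $\partial\bH^3$ or $\partial\bH^2$, and $G_{v,e}=G_v\cap G_e$ is the stabilizer of the cusp. An element of infinite order in $Q_v$ that fixes a cusp is parabolic.

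The group $G_{v,e}$ acts freely on the corresponding plane or strip, since a point reflection would exchange its sides. The quotient is an annulus, M\"obius band, torus or Klein bottle. Subdivide the inverted edges of $T$, cut $\wt N/G$ along these surfaces, and remove neighbourhoods of the singular points. This realizes the marked group of every vertex, including the new midpoints.

\begin{proposition}\label{p:T}
The action of $G$ on $T$ is minimal and has the following properties.
\begin{enumerate}
\item\label{T1} If an element of infinite order fixes two edges at $v$, then $v$ has type S and a power of the element lies in $Z_v\smallsetminus1$. A non-trivial element of $Z_v$ fixes only edges at $v$. The fixed set of any non-trivial element of $G_0$ has diameter at most $2$.
\item\label{T2} If $G_0$ splits over an abelian subgroup $A$, then every element of $G_0$ that commutes with a non-trivial element of $A$ is elliptic in $T$.
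\item\label{T3} Let $v$ have type H or I. Then $G_v\cap G_0$ does not split over a subgroup of an edge group, relative to the cyclic groups among the $G_{v,e}\cap G_0$. For type H there is no such splitting over any abelian subgroup.
\item\label{T4} Let $v$ have type S. If $G_{v,e}$ is cyclic then $G_{v,e}\cap G_0=Z_v$. If no $G_{v,e}$ is cyclic then $Q_v$ is non-elementary.
\end{enumerate}
\end{proposition}
\begin{proof}
At a vertex of valence one, the piece of $N$ would be the product of an annulus or torus with an interval. The corresponding piece of $D$ would be a solid torus or $T^2\times I$, which is impossible. So the cocompact tree $T$ has no leaves, and is minimal.

(\ref{T1}) A parabolic isometry fixes only one cusp, which gives the first statement. The others follow because $Z_u\cap Z_v=1$ for adjacent vertices. The same argument applies to the action of $\pi_1D$ on $T_D$, so every $\bZ^2$ in $\pi_1D$ is elliptic in $T_D$.

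For the next two parts we use the dual surface construction \cite[Proposition 2.3.1]{CS}. A splitting of the group of a compact orientable 3--manifold yields a two-sided incompressible surface that is not boundary-parallel and whose group is conjugate into an edge group. The surface can be made disjoint from any prescribed subsurface of the boundary whose components have elliptic fundamental groups.

(\ref{T2}) The dual surface in $N$ is an essential annulus or torus, and the double of an essential annulus is a $\pi_1$--injective torus. So some non-trivial $a\in A$ lies in a $\bZ^2$ subgroup of $\pi_1D$. Hence $a$ is elliptic in $T_D$, and so in $T$. By (\ref{T1}), an element that commutes with a non-trivial elliptic element of $G_0$ preserves a bounded set, and is elliptic. Apply this twice.

(\ref{T3}) The dual surface in the piece of $N$ is a disc, annulus or torus that misses the frontier annuli. In a finite-volume hyperbolic manifold with totally geodesic boundary, all such incompressible surfaces are boundary-parallel. In an interval bundle, the only others are vertical annuli over non-peripheral curves, and their groups are not conjugate into edge groups.

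(\ref{T4}) A cyclic $G_{v,e}$ acts freely on a vertical strip, and its orientation-preserving elements are the vertical translations. If there are no strips, then $\Omega/Q_v$ is a hyperbolic orbifold of finite area with compact, possibly empty, geodesic boundary.
\end{proof}

\section{Bounding the tree}\label{s:bound}

The goal of this section is the following proposition. Its input is not assumed to be a 3--manifold group.

\begin{proposition}\label{p:bound}
Let $G$ be a given one-ended group with finite generating set $X$, and let $w\colon G\to\{\pm1\}$ have torsion-free kernel $G_0$. One can compute an integer $n$ such that, for every decomposition $(w,T)$ of $G$, some vertex $o\in T$ satisfies $d(o,so)\leq n$ for all $s\in X$.
\end{proposition}

We need the following case of Guirardel's structure theorem \cite[Main Theorem]{Gu}, which extends work of Rips and Sela. An arc in an $\bR$--tree is \emph{stable} if all its subarcs have the same pointwise stabilizer.

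\begin{theorem}\label{t:rips}
Let a finitely generated, freely indecomposable, non-cyclic group act minimally and non-trivially on an $\bR$--tree. Suppose that tripods have trivial stabilizer and that every arc with non-trivial stabilizer is stable. Then the action decomposes as a graph of actions. Each vertex action is simplicial; or is dual, modulo its kernel, to an arational measured foliation on a compact 2--orbifold; or is an action on a line whose image is finitely generated and has dense orbits.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Apply Lemma \ref{l:enum} to $G_0$, with $\cC=\varnothing$. Let $\cE$ be the set of elements of $G_0$ that commute with a non-trivial element of some group on the list. This set is recursively enumerable.

Consider the first-order theory $\Theta$ of an ordered field $\Lambda$, a $\Lambda$--tree $Y$, an isometric action of $G$ on $Y$ and a point $o\in Y$, with the further axioms below. Here $\lambda$ abbreviates $\max_{s\in X}d(o,so)$.
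\begin{itemize}
\item[(a)] Every $y\in Y$ satisfies $\max_{s\in X}d(y,sy)\geq\lambda$.
\item[(b)] For each $g\in G_0\smallsetminus1$: any two fixed points of $g$ are at distance at most $2$.
\item[(c)] For each $g\in\cE$: the element $g$ has a fixed point.
\end{itemize}
The axioms are recursively enumerable. By Proposition \ref{p:T}, any decomposition gives a model with $\Lambda=\bR$, on taking $o$ to be a point of least displacement. Enumerate the consequences of $\Theta$ until one of the form $\lambda\leq m$ appears, with $m$ an integer, and output $n=m+1$. We must show that such a consequence exists.

Suppose that it does not. By the completeness and compactness theorems, $\Theta$ has an $\aleph_1$--saturated model in which $\lambda$ exceeds every integer. Call an element of $\Lambda$ \emph{small} if its ratio to $\lambda$ is infinitesimal, and call a segment \emph{long} if its length is not small. Take the points whose distance from $o$ is at most an integer multiple of $\lambda$, identify points at small distance, and use the standard part of $d/\lambda$ as a metric. The result is an $\bR$--tree $Y_\infty$. By (a), $G$ has no fixed point in it, and so neither does $G_0$. We use basic facts about isometries of $\Lambda$--trees, for which see \cite[Chapter 3]{Ch}. In particular, an element that is hyperbolic in $Y_\infty$ is hyperbolic in $Y$.

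Suppose that some elements of $G_0$ fix a common arc of $Y_\infty$, or preserve a common line. Then each acts as a translation or a reflection on suitable long segments of $Y$ lying over that arc or line. By (b), an element that fixes a long segment is trivial. So reflections do not occur, because $G_0$ is torsion-free; only the identity translates by zero; and any two of the elements commute.

In particular, a non-trivial $g\in G_0$ that fixes an arc of $Y_\infty$ is hyperbolic in $Y$, with small translation length $\ell(g)$. Since $d(y,gy)=\ell(g)+2d(y,\mathrm{Axis}(g))$, its fixed set in $Y_\infty$ is the image of its axis, and contains no tripod. If a non-trivial $h$ fixes a subarc, then $h$ commutes with $g$. So it has the same axis, and hence the same fixed set in $Y_\infty$. Theorem \ref{t:rips} therefore applies to the minimal $G_0$--subtree of $Y_\infty$.

Choose a non-degenerate vertex action. We claim that $G_0$ splits over an abelian subgroup $A$ that contains an element hyperbolic in $Y$.

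If the vertex action is simplicial, then $G_0$ splits over the stabilizer of an arc, by minimality. This group is abelian, and is non-trivial because $G_0$ is one-ended. Its non-trivial elements are hyperbolic in $Y$.

In the orbifold case, the kernel fixes a tripod and so is trivial, and the orbifold is a surface. An essential two-sided simple closed curve splits the vertex group, relative to the point stabilizers, over a cyclic group generated by a hyperbolic element.

In the case of a line, the vertex group is abelian and acts by translations. Its image in $\bR$ has rank at least two. Composing with a map from this image onto $\bZ$, we obtain a splitting of the vertex group, relative to the point stabilizers, over a subgroup that contains a hyperbolic element.

In the last two cases the splitting extends to $G_0$, since the edge groups of a graph of actions fix points. This proves the claim.

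By Lemma \ref{l:enum}, after conjugation $A$ contains a group on the list, and that group is non-trivial because $G_0$ is one-ended. Hence $A\subseteq\cE$. This contradicts (c).
\end{proof}

\section{Fibred pieces}\label{s:fibred}

In this section we recognize the vertices of types I and S. A \emph{product group} is a finitely generated discrete subgroup of $\Isom(\bH^2)\times\Isom(\bR)$ whose projection to $\Isom(\bH^2)$ is discrete and whose orientation-preserving subgroup is torsion-free. Finitely generated subgroups of vertex groups of types I and S are product groups.

\subsection{Finding a product subgroup}
Call a group \emph{split} if it is isomorphic to $L\times\bZ^\epsilon$, where $\epsilon\in\{0,1\}$ and $L$ is free or is the group of a closed orientable hyperbolic surface. Finite-index subgroups of split groups are split. The index bound below adapts the use of Selberg's Lemma in \cite[Section 12]{GMW}.

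\begin{lemma}\label{l:split}
There is an algorithm that takes a given group $H$, and either finds a normal subgroup of finite index together with an isomorphism to some $L\times\bZ^\epsilon$ as above, or reports that $H$ is not a product group.
\end{lemma}
\begin{proof}
We first bound the index, supposing that $H$ is a product group. The subgroup $H'=H\cap(PSL_2(\bR)\times\bR)$ has index at most $4$ and is torsion-free. Let $Q'$ be its Fuchsian projection and $Z'$ the kernel, which is central. If $Q'$ is elementary, then $H'$ has a subgroup of index at most $2$ that is free abelian of rank at most $2$, and hence split.

Otherwise the representation $H'\to Q'\subseteq SO(2,1)\subseteq GL_3(\bC)$ is irreducible. It is a specialization of a generic representation $\rho\colon H'\to GL_3(R)$, which must be absolutely irreducible. So $\rho(Z')$ is scalar. Conversely, an element with scalar image under $\rho$ is trivial in $Q'$. Thus $\rho\otimes\rho^*$ embeds $Q'$ in $GL_9(R)$, and Theorem \ref{t:gmw}(\ref{g:selberg}) bounds the index of a torsion-free subgroup of $Q'$. The preimage of that subgroup in $H'$ is split. This is clear if the subgroup is free or $Z'=1$. In the remaining case the Euler class vanishes, because the projection to $\bR$ is non-trivial on $Z'$.

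Taking the maximum over all subgroups of index at most $4$ and all their generic representations, we obtain a computable bound on the index of a split subgroup, and hence of a normal one.

It remains to decide whether a given group $\Gamma$ is split. If $\Gamma$ is abelian, compute $H_1(\Gamma)$. If $\Gamma=L\times\bZ^\epsilon$ with $L$ non-abelian, then every factor set contains the projection to $L$. Indeed, since $L$ is a limit group the projection factors through some member, and a non-abelian limit group has trivial centre. So compute a factor set, and consider each member $\eta\colon\Gamma\to L$ for which $L$ is a non-abelian free or closed orientable surface group and the kernel of $H_1(\eta)$ is $\bZ^\epsilon$ with $\epsilon\leq1$. Choose $\psi\colon\Gamma\to\bZ^\epsilon$ inducing an isomorphism on this kernel. Then $(\eta,\psi)\colon\Gamma\to L\times\bZ^\epsilon$ is onto, because it is onto both $L$ and the abelianization. If $\Gamma$ is split then this map is an isomorphism for some $\eta$, by the Hopf property. Whether it is an isomorphism is decided by lifting the generators and using the word problem in $\Gamma$.
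\end{proof}

\subsection{Finding the base}
We use the following theorem of Dahmani and Guirardel \cite[Theorem 8.1]{DGiso}. Recall also that the finite subgroups of a hyperbolic group can be listed up to conjugacy.

\begin{theorem}\label{t:dg}
Given hyperbolic groups $Q$ and $Q'$, with tuples $S_1,\ldots,S_k$ in $Q$ and $S_1',\ldots,S_k'$ in $Q'$, one can decide whether some isomorphism carries each $S_i$ to a conjugate of $S_i'$. One can also compute generators for the group of automorphisms of $Q$ that carry each $S_i$ to a conjugate of itself.
\end{theorem}

\begin{proposition}\label{p:fibred}
There is an algorithm that takes a given marked group, and either finds a realization or reports that it is not the marked group of a vertex of type I or S.
\end{proposition}
\begin{proof}
Let $(H,w;C_1,\ldots,C_k)$ be the marked group. By Lemma \ref{l:split}, we may assume that $H$ is an explicit finite extension of $L\times\bZ^\epsilon$.

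We first guess the subgroup $Z=Z_v$. If $L$ is non-abelian, then $\bZ^\epsilon$ is normal in $H$, the quotient is hyperbolic, and $Z$ is the preimage of one of its finite normal subgroups. If $L$ is abelian, then $Z$ is one of the groups $C_i\cap H_0$, by Proposition \ref{p:T}(\ref{T4}). Discard the guess unless $Z$ is normal, is trivial or infinite cyclic (and infinite if $L$ is abelian), and lies in $H_0$ and in every $C_i$, and unless each $C_i/Z$ is $1$, $\bZ/2$, $\bZ$ or $D_\infty$. These conditions are decidable in a finite extension of $L\times\bZ^\epsilon$. The group $Q=H/Z$ is hyperbolic. If $Z$ is infinite, let $\alpha\colon Q\to\{\pm1\}$ be the action on $Z$.

A \emph{base} consists of a compact 2--orbifold $B$ with contractible universal cover, disjoint connected 1--suborbifolds $b_i\subseteq\partial B$, and an isomorphism $Q\to\pi_1B$ taking each $C_i/Z$ to a conjugate of $\pi_1b_i$. Let $w_B$ be the orientation character of $B$. If $Z=1$, we require that $B$ has no mirrors and that the $b_i$ are circles. If $Z$ is infinite, we require that $w_B=w\alpha$. A vertex of type I or S has a base, namely its base orbifold with the cusps truncated.

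The existence of a base is decidable. The numbers of cone points, corner points and components of the mirror locus are each bounded by the number of conjugacy classes of finite subgroups of $Q$. The local groups are among these subgroups, and the fundamental group of the underlying surface is a quotient of $Q$. So we can list finitely many candidates for $(B;b_1,\ldots,b_k)$. Each $C_i/Z$ has finite outer automorphism group, so Theorem \ref{t:dg}, applied to finitely many choices of generating tuples, decides whether a suitable isomorphism exists. To impose the condition on $w_B$, use the generators supplied by that theorem to compute an orbit in the finite set $\mathrm{Hom}(Q,\{\pm1\})$. Discard the guess if there is no base.

By Remark \ref{r:smith}, a vertex group also satisfies the following condition.
\begin{itemize}
\item[$(*)$] Every non-trivial $t\in H$ of finite order has $w(t)=-1$, and has $\alpha(t)=-1$ if $Z$ is infinite.
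\end{itemize}
Search simultaneously for a realization and for an element violating $(*)$. To see that one of these searches succeeds, suppose that $(*)$ holds.

If $Z=1$, let $H$ act on $\wt B\times[0,1]$, with $h$ reversing the interval when $w(h)\neq w_B(h)$. If $Z$ is infinite, the Seifert construction \cite[Chapter 7]{LR} lifts the action of $Q$ on $\wt B$ to a proper action of $H$ on $\wt B\times\bR$, in which $Z$ acts by translations and the fibres are reversed according to $\alpha$. In both cases the action is cocompact and has orientation character $w$. By $(*)$, a non-trivial element of finite order is an involution that rotates $\wt B$ and reverses the fibre over the centre of rotation. So it is a point reflection in an interior point. Removing neighbourhoods of the singular points from the quotient gives a manifold with fundamental group $H$. Together with the surfaces lying over the $b_i$, this is a realization.
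\end{proof}

\section{Hyperbolic pieces}\label{s:hyp}

In this section we recognize the vertices of type H. Their hyperbolic structures need not be isolated in the character variety, so we use a compactness argument in place of the finite list of representations in \cite{Man,GMW}.

\begin{definition}
A marked group $(H,w;C_1,\ldots,C_k)$ is \emph{Kleinian} if $H$ has a discrete, faithful, non-elementary representation in $\Isom(\bH^3)$ with orientation character $w$, such that non-trivial elements of finite order are point reflections and each $C_i\cap H_0$ is a non-trivial parabolic group. It is \emph{rigid} if, in addition, $H_0$ does not split over an abelian subgroup relative to the groups $hC_ih^{-1}\cap H_0$, for $h\in H$.
\end{definition}

By Proposition \ref{p:T}(\ref{T3}), the marked group of a vertex of type H is rigid.

\subsection{Rejecting a group that is not rigid}
We use a version of the Rips theorem due to Guirardel and Levitt \cite[Theorems 9.4 and 9.9]{GL}.

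\begin{theorem}\label{t:hypo}
Let a finitely presented group $\Gamma$ act non-trivially on an $\bR$--tree, and let $\cC$ be a finite family of finitely generated elliptic subgroups. Suppose that every arc contains a subarc $J$ such that any hyperbolic $g$ for which $gJ\cap J$ is a non-degenerate arc normalizes the stabilizer of $J$. Then $\Gamma$ splits relative to $\cC$ over a group $E$ with an exact sequence $1\to A\to E\to\bZ^m\to1$, where $A$ fixes an arc and $m\geq0$.
\end{theorem}

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. Equivalently, commutation is transitive on non-trivial elements, and a non-trivial element that commutes with its conjugate by $g$ commutes with $g$. Metabelian subgroups of a CSA group are abelian. Torsion-free discrete subgroups of $PSL_2(\bC)$ are CSA.

\begin{lemma}\label{l:reject}
There is a procedure that takes a given marked group and halts if and only if it is not rigid.
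\end{lemma}
\begin{proof}
Identify $\Isom(\bH^3)$ with $O^+(3,1)$. Fix $\mu>0$, less than the Margulis constant, with $\cosh\mu$ rational. The procedure searches for any of the following.
\begin{enumerate}
\item A witness that $H_0$ is abelian, has torsion or is not CSA, or that some $C_i\cap H_0$ is trivial or non-abelian.
\item A splitting forbidden by the definition of rigidity, using Lemma \ref{l:enum}.
\item An integer $r$ for which no representation $\rho\colon H\to O^+(3,1)$ satisfies these conditions: $\det\rho=w$; the chosen generators of each $C_i\cap H_0$ are unipotent; the involutions of word length at most $r$ have trace $-2$; and whenever $g,h\in H_0$ have length at most $r$ and do not commute, each point of $\bH^3$ is moved at least $\mu$ by $\rho(g)$ or by $\rho(h)$.
\end{enumerate}
For each $r$, the last item is decidable by Tarski's theorem. By the Margulis lemma, none of the searches succeeds on a rigid input.

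Suppose that none succeeds, and let $\rho_r$ be a representation satisfying the conditions for $r$. It suffices to show that the input is Kleinian. Let $\lambda_r$ be the infimum over $\bH^3$ of the largest displacement of a generator. Conjugate so that the generators move a fixed base point by at most $\lambda_r+1$.

Suppose first that $(\lambda_r)$ has a bounded subsequence. Then a subsequence of $(\rho_r)$ converges to some $\rho$, which satisfies the conditions for every $r$. If $g\in H_0\smallsetminus1$ and $\rho(g)$ is sufficiently close to the identity, then $g$ commutes with $sgs^{-1}$ for each generator $s$ of $H_0$. By the CSA property $g$ is central and $H_0$ is abelian, which is false. So $\rho$ is discrete and faithful on $H_0$, and therefore on $H$. It is non-elementary because $H_0$ is torsion-free and non-abelian. An involution of trace $-2$ is a point reflection, so the input is Kleinian.

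Now suppose that $\lambda_r\to\infty$. Rescale by $1/\lambda_r$ and take an ultralimit \cite{Be,Pa}. This gives an action of $H$ on an $\bR$--tree in which $H_0$ has no fixed point. Unipotent elements are elliptic in the limit, so each of the finitely generated abelian groups $C_i\cap H_0$ fixes a point.

Let $A\leq H_0$ be the stabilizer of an arc. The arc is a limit of geodesic segments of length comparable to $\lambda_r$, whose ends are moved $o(\lambda_r)$ by each element of $A$. Since geodesics in $\bH^3$ converge exponentially, such an element acts on the middle half of the segment as a translation by $o(\lambda_r)$, up to an error that tends to zero. So the displacement of the midpoint under a commutator of elements of $A$ tends to zero. By the condition involving $\mu$, any two such commutators commute. Hence $A$ is metabelian, and so abelian.

If $J$ is an arc with non-trivial stabilizer $A$ and $gJ\cap J$ is a non-degenerate arc, with $g\in H_0$, then $A$ commutes with $gAg^{-1}$. So $g$ centralizes $A$. By Theorem \ref{t:hypo}, $H_0$ has a relative splitting over a metabelian, hence abelian, subgroup. Then the second search succeeds, a contradiction.
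\end{proof}

\subsection{Finding the cusps}
Let $Q$ be a given group with finitely generated subgroups $C_1,\ldots,C_k$. A \emph{cusp system} consists of virtually abelian subgroups $P_1,\ldots,P_m$ relative to which $Q$ is hyperbolic, together with elements $g_i$ and indices $j(i)$ such that $g_iC_ig_i^{-1}\leq P_{j(i)}$.

\begin{lemma}\label{l:cusps}
\
\begin{enumerate}
\item If a cusp system exists, it can be found by searching, with presentations of the $P_j$. One exists for a Kleinian marked group, and also when $Q$ is hyperbolic and the $C_i$ are infinite and virtually cyclic.
\item Suppose that $Q$ acts properly by isometries on $\bH^2$ or $\bH^3$, and that each $C_i$ contains a parabolic element and fixes a point $\xi_i$ at infinity. Then, in any cusp system, $P_{j(i)}$ is the stabilizer of $g_i\xi_i$. Moreover, $\xi_i$ and $\xi_{i'}$ lie in the same orbit if and only if $j(i)=j(i')$.
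\end{enumerate}
\end{lemma}
\begin{proof}
Dahmani and Guirardel \cite{DGpar} give a procedure that takes a given group and finite generating sets of some subgroups, halts exactly when the group is hyperbolic relative to these subgroups, and then outputs presentations for them. Run it on all finite families, searching also for abelian subgroups of finite index and for the $g_i$.

A finitely generated Kleinian group is hyperbolic relative to its maximal parabolic subgroups. Indeed, by Thurston's uniformization of pared manifolds \cite{Ka}, a subgroup of finite index has a type-preserving isomorphism to a geometrically finite group. A hyperbolic group is hyperbolic relative to any finite family of pairwise non-conjugate, infinite, maximal virtually cyclic subgroups \cite[Theorem 7.11]{Bo}. This proves the first part.

The stabilizer of $g_i\xi_i$ is virtually abelian and meets $P_{j(i)}$ in an infinite group. Since the family $\{P_j\}$ is almost malnormal, the stabilizer lies in $P_{j(i)}$. Conversely, a virtually abelian group containing a parabolic element fixes the fixed point of that element. Almost malnormality also shows that distinct infinite members of the family are not conjugate.
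\end{proof}

\begin{proposition}\label{p:hyp}
There is an algorithm that takes a given marked group, and either finds a realization or reports that it is not the marked group of a vertex of type H.
\end{proposition}
\begin{proof}
Run the procedure of Lemma \ref{l:reject} in parallel with what follows. We may then assume that the marked group is rigid, and find a cusp system. For a vertex of type H, Lemma \ref{l:cusps} shows that the $j(i)$ are distinct and that $g_iC_ig_i^{-1}=P_{j(i)}$. These conditions are decidable, since the $P_j$ are explicit virtually abelian groups. If they fail, we report.

If they hold, then in the Kleinian representation the $C_i$ are the full stabilizers of inequivalent cusps. Remove from $\bH^3/H$ the singular points and disjoint open horoball neighbourhoods of these cusps. The result is a manifold with fundamental group $H$. Its boundary components are flat surfaces with fundamental groups $C_i$; choose a compact core $F_i$ in each. By McCullough's relative core theorem \cite{Mc}, the manifold has a compact core that meets its boundary in $\bigcup F_i$. This is a realization, so a search will find one.
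\end{proof}

\section{The one-ended case}\label{s:one}

Proposition \ref{p:bound} gives finitely many patterns, one of which resolves $T$. In this section we recover $T$ from its resolution. Throughout, $G$ is a given one-ended group and $w\colon G\to\{\pm1\}$ is a homomorphism.

\subsection{Presenting the vertex groups}
A pattern provides generators for the stabilizers in its dual tree, but not relations. The word problem alone does not reveal whether commuting elements are independent, so we use representations.

\begin{lemma}\label{l:present}
There is an algorithm that takes a pattern with dual tree $S$. It either computes the graph of groups of $S$, with inverted edges subdivided and with finite presentations for all vertex and edge groups, or reports that $S$ has no morphism to the tree of a decomposition $(w,T)$.
\end{lemma}
\begin{proof}
Replace each one-sided track by the boundary of its neighbourhood. If there is a morphism to $T$, then each edge group meets $G_0$ in an abelian group. Moreover, each vertex group embeds in $GL_{10}(\bC)$: the groups $G_v$ embed in $GL_5(\bR)$, and the stabilizer of a midpoint has a subgroup of index two lying in some $G_v$.

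For a track $t$, let $\pi_t$ be the kernel of $w$ on $\pi_1t$. Its abelianization $A_t$ is a finitely generated subgroup of index at most two in $E_t=\pi_1t/[\pi_t,\pi_t]$. We construct subgroups $U_t\leq A_t$, normal in $E_t$, starting with $U_t=1$. For a complementary region $x$, let $\Gamma_x$ be the quotient of its fundamental group by the kernels of the maps $\pi_1t\to E_t/U_t$, for all adjacent tracks $t$. This group has a computable finite presentation. For each side of each track, use Lemma \ref{l:lattice} to compute the subgroup of $A_t$ killed by all representations $\Gamma_x\to GL_{10}(\bC)$, and add it to $U_t$. Repeat until nothing changes, which happens because the $A_t$ are Noetherian.

Now each map $E_t/U_t\to\Gamma_x$ is injective. This holds on $A_t/U_t$ by construction, and the other elements are detected by $w$. So we have a graph of groups, whose fundamental group is the quotient of $G$ by the relations that we imposed. Use the word problem to check that these relations hold in $G$. If so, the graph of groups is the required one.

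If there is a morphism to $T$, the check succeeds. Indeed, by induction $\Gamma_x$ maps onto the stabilizer $G_x\leq GL_{10}(\bC)$ at every stage, so everything added to $U_t$ is trivial in $G$.
\end{proof}

\subsection{Folding}
Let $(w,T)$ be a decomposition in which $T$ has an edge. Let $\phi\colon S\to T$ be a morphism from a minimal $G$--tree. Then $\phi$ is onto, and the edge stabilizers of $S$ are infinite because $G$ is one-ended. They are also virtually abelian. Call a vertex of $S$ \emph{thin} if all the edges at that vertex have the same image.

\begin{lemma}\label{l:thin}
If $x$ is thin, then equivariantly folding together all the edges at $x$, and passing to the minimal subtree, reduces the number of orbits of edges.
\end{lemma}
\begin{proof}
This is clear if the edges at $x$ lie in more than one orbit. Suppose that they lie in one orbit. If their other endpoints are translates of $x$, then every vertex is thin and $\phi(S)$ is a single edge, which is absurd. Otherwise $x$ becomes a leaf, and its edge lies outside the minimal subtree.
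\end{proof}

An edge $f$ at a vertex $x$ over $v$ is \emph{cuspidal at $x$} if $G_x\cap G_f$ has infinite image in $Q_v$. This image then fixes the cusp corresponding to $\phi(f)$, and no other.

\begin{lemma}\label{l:fold}
Suppose that $S$ has no thin vertices.
\begin{enumerate}
\item\label{f1} If $v$ has type H or I, then exactly one vertex $x$ lies over $v$, and $G_x=G_v$.
\item\label{f2} Two distinct edges at $x$ with the same image are both cuspidal at $x$.
\item\label{f3} The edges over any edge of $T$ form a connected subgraph of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We associate to each vertex $v$ of $T$ a $G_v$--invariant subtree $S_v\subseteq S$. Note first that a cyclic group $G_{v,e}$ is elliptic in $S$, since it contains the infinite pointwise stabilizer of an edge over $e$.

Let $v$ have type H or I. An element of $G_v$ that fixes an edge of $S$ fixes an edge of $T$, and therefore an edge at $v$. So by Proposition \ref{p:T}(\ref{T3}), $G_v\cap G_0$ is elliptic in $S$, and hence so is $G_v$. As $G_v$ is not virtually abelian, its fixed set is a single vertex, lying over $v$. Let $S_v$ be this vertex.

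Let $v$ have type S. Then $Z_v$ is elliptic in $S$. This is clear from Proposition \ref{p:T}(\ref{T4}) if some $G_{v,e}$ is cyclic. If none is, then $G_v$ is not virtually solvable. So it cannot preserve a line in $S$, as it would if $Z_v$ had an axis. Let $S_v$ be the set of points fixed by a non-trivial element of $Z_v$. It is an increasing union of subtrees.

We claim that every vertex $x$ over $v$ lies in $S_v$. If not, let $f$ be the first edge of the path from $x$ to $S_v$. The group $G_x\leq G_v$ fixes $f$. Since $x$ is not thin, some edge $f'$ at $x$ has $\phi(f')\neq\phi(f)$. An element of infinite order that fixes $f'$ pointwise then fixes two edges at $v$. By Proposition \ref{p:T}(\ref{T1}), $v$ has type S and a non-trivial element of $Z_v$ fixes $x$. So $x\in S_v$ after all. This proves the claim, and with it (\ref{f1}).

Let $e$ join $v$ to $u$, and let $f\neq f'$ be edges at $x$ over $e$, where $\phi(x)=v$. Their other endpoints are distinct vertices of $S_u$. So $u$ has type S, and a non-trivial element of $Z_u$ fixes both edges. Since $Z_u\cap Z_v=1$, this proves (\ref{f2}).

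Finally, let $f\neq f'$ be any edges over $e$, and consider the reduced edge path that begins with $f$ and ends with $f'$. Both $f$ and $f'$ meet $S_u$ and $S_v$, so any other edge of the path lies in $S_u\cap S_v$. Such an edge is fixed by non-trivial elements of both $Z_u$ and $Z_v$. By Proposition \ref{p:T}(\ref{T1}), its image is incident to both $u$ and $v$, and so equals $e$. This proves (\ref{f3}).
\end{proof}

\begin{proposition}\label{p:list}
If $\ker w$ is torsion-free, one can compute a finite list of 2--complexes with patterns such that, for every decomposition $(w,T)$ of $G$, the tree $T$ is dual to a pattern on the list.
\end{proposition}
\begin{proof}
Put the empty pattern on the list, to account for the case that $T$ is a point. Take a complex for $G$ with one vertex and triangular 2--cells. By Proposition \ref{p:bound}, we can guess a pattern that resolves $T$. Passing to the minimal subtree amounts to deleting tracks. Folding all the edges at a vertex takes finitely many equivariant folds, since the pattern provides generators for the stabilizer and representatives for the orbits of incident edges. By Lemma \ref{l:thin}, after a bounded number of further guesses we reach a minimal dual tree $S$, with a morphism $\phi\colon S\to T$ and no thin vertices. Compute its graph of groups by Lemma \ref{l:present}.

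By Lemma \ref{l:fold}, $T$ is obtained from $S$ by folding, at each vertex $x$, those cuspidal edges that have the same image. For each orbit of vertices $x$, guess the type of $v=\phi(x)$ and which edges are cuspidal at $x$. Let $f_1,\ldots,f_k$ represent the $G_x$--orbits of cuspidal edges, and put $C_i=G_x\cap G_{f_i}$. We compute subgroups $P_j\leq G_x$, elements $g_i\in G_x$ and indices $j(i)$ as follows, discarding the guess whenever one of our algorithms reports that it is wrong.

If $v$ has type H, then $G_x=G_v$, all edges at $x$ are cuspidal, and every edge at $v$ is the image of one of them. So $(G_x,w;C_1,\ldots,C_k)$ is rigid, by Proposition \ref{p:T}(\ref{T3}). Search for a cusp system in parallel with the procedure of Lemma \ref{l:reject}.

If $v$ has type I or S, apply Lemma \ref{l:split} to $G_x$. If $L$ is abelian, then the image of $G_x$ in $Q_v$ is elementary, so all the cuspidal edges at $x$ have the same image. Take $P_1=G_x$ and $g_i=1$. If $L$ is non-abelian, then $\bZ^\epsilon$ has finite index in $G_x\cap Z_v$, so the hyperbolic group $G_x/\bZ^\epsilon$ acts properly on $\bH^2$. Discard the guess unless the $C_i$ have infinite images in this group. Find a cusp system for these images, which are virtually cyclic, and pull it back to $G_x$.

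In all cases, by Lemma \ref{l:cusps}, $P_{j(i)}$ is the stabilizer in $G_x$ of $\phi(g_if_i)$. Furthermore, $\phi(g_if_i)$ and $\phi(g_{i'}f_{i'})$ are equal if $j(i)=j(i')$, and lie in different $G_x$--orbits otherwise. So fold $g_if_i$ with $g_{i'}f_{i'}$ whenever $j(i)=j(i')$, and with $pg_if_i$ for each generator $p$ of $P_{j(i)}$. Put the resulting pattern on the list. If all the guesses were right, its dual tree is $T$.
\end{proof}

\subsection{Deciding the one-ended case}

\begin{theorem}\label{t:one}
There is an algorithm that decides whether a given one-ended group $G$ is a 3--manifold group.
\end{theorem}
\begin{proof}
By Theorem \ref{t:gmw}(\ref{g:geom}), we can decide whether $G$ is the fundamental group of a closed geometric 3--manifold. We can also decide whether $G$ contains $\bZ^2$ or $\bZ^3$ with index at most $48$. There are finitely many such groups up to isomorphism, so they are handled by a finite table. We may therefore assume that $G$ is not exceptional.

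Guess $w$, and search for torsion in $\ker w$ in parallel with what follows. Guess a pattern from Proposition \ref{p:list}, and compute its graph of groups by Lemma \ref{l:present}. Discard the guess unless each edge group is $\bZ$, $\bZ^2$ or the Klein bottle group; this is decidable for virtually abelian groups \cite{Seg}. Apply Propositions \ref{p:fibred} and \ref{p:hyp} to the marked group of each vertex that is not a midpoint. The marked group of a midpoint has a single subgroup $C_1$, which has index two and is one of our three groups. Such marked groups fall into finitely many isomorphism classes, so a finite table decides whether they have realizations.

Answer yes if, for some guess, all the marked groups have been realized. In that case $G$ is a 3--manifold group, by Lemma \ref{l:glue}. Conversely, a non-exceptional one-ended 3--manifold group has a decomposition, and the guess that corresponds to it succeeds.
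\end{proof}

\section{The general case}\label{s:many}

It remains to split $G$ over finite subgroups and to reassemble the pieces. We use the following theorem of Touikan \cite[Theorem A]{To}.

\begin{theorem}\label{t:touikan}
There is an algorithm that decides whether a given group without 2--torsion is a non-trivial free product.
\end{theorem}

\subsection{Splitting over finite subgroups}

\begin{lemma}\label{l:tf}
From a finite presentation of $G$, one can compute a subgroup $G_1$ of finite index that is torsion-free if $G$ is a 3--manifold group.
\end{lemma}
\begin{proof}
Let $m$ be the largest order of the torsion subgroup of $H_1(\Gamma)$, over all subgroups $\Gamma\leq G$ of index at most $480$. Let $G_1$ be the intersection of all subgroups of index at most $480m$.

Suppose that $G$ is a 3--manifold group, with orientation-preserving subgroup $G_0$. By the prime decomposition, $G_0$ is a free product of torsion-free groups and spherical groups $A_i$. By Theorem \ref{t:gmw}(\ref{g:240}), $A_i$ has a cyclic subgroup of index at most $240$. This subgroup is a retract of its preimage under the retraction $G_0\to A_i$, so its order is at most $m$. Hence $|A_i|\leq240m$, and $G_1$ lies in $G_0$ and in the kernel of each retraction. It follows that $G_1$ is torsion-free.
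\end{proof}

A graph of groups is \emph{reduced} if no edge other than a loop has the same group as one of its endpoints.

\begin{lemma}\label{l:sd}
Given $G$ and a torsion-free subgroup $G_1$ of finite index, one can express $G$ as a reduced finite graph of groups with finite edge groups and with finite or one-ended vertex groups. One can tell which vertex groups are finite.
\end{lemma}
\begin{proof}
Such a graph of groups exists by Dunwoody's accessibility theorem \cite{Du}. Enumerate the reduced graphs of groups for $G$ with finite edge groups and finitely presented vertex groups, using the word problem to check that the edge groups inject. For a vertex group $H$, decide whether $H\cap G_1$ is trivial, is infinite cyclic, or is a non-trivial free product, using Theorem \ref{t:touikan}. By Stallings's theorem, $H$ is one-ended exactly when none of these holds. Stop when every vertex group is finite or one-ended.
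\end{proof}

Delete the edges with trivial group. This expresses $G$ as the free product of a free group and the fundamental groups of the remaining components, which we call the \emph{factors}. Each factor is freely indecomposable. Indeed, in an action on a tree with trivial edge stabilizers its vertex groups are elliptic, and adjacent ones fix the same point because they intersect non-trivially.

\begin{lemma}\label{l:rp2}
Let $H$ be a factor whose graph has at least one edge, and let $S$ be its Bass--Serre tree. Suppose that $H$ is a 3--manifold group other than $\bZ\times\bZ/2$. Then the vertex groups are one-ended, the edge groups have order two, and no involution fixes two edges of $S$.
\end{lemma}
\begin{proof}
Let $H=\pi_1M$, where $M$ has no boundary spheres. Since $H$ is freely indecomposable and is not $\bZ$, the manifold $M$ is irreducible and has incompressible boundary. Cut $M$ along a maximal family of disjoint two-sided projective planes, none parallel to another or to the boundary. By the projective plane theorem \cite[Theorem 4.12]{He}, the orientation cover of each piece has $\pi_2=0$ once its boundary spheres are capped off. So each piece has finite or one-ended fundamental group. As $H$ has more than one end, the family is non-empty. A piece with finite group is then $\RP\times I$, by \cite[Chapter 9]{He} and the Poincar\'e conjecture, and this would force $M=\RP\times S^1$.

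Thus the dual tree $S_0$ has one-ended vertex groups and edge groups of order two. By Remark \ref{r:smith}, no involution fixes two of its edges, and every non-trivial finite subgroup of $H$ has order two. We show that $S\cong S_0$.

A finite vertex group of $S$ would equal all the incident edge groups. Since the graph is reduced, it would be the only vertex group. This is impossible, because the vertex groups of $S_0$ are elliptic in $S$. So the vertices of both trees correspond bijectively to the maximal one-ended subgroups of $H$. Adjacent vertices of $S$ are fixed by a common involution, and are therefore adjacent in $S_0$. Hence this bijection is an isomorphism of trees.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{t:intro} and \ref{t:main}]
Let $G$ be given. Compute $G_1$ by Lemma \ref{l:tf}. Search for torsion in $G_1$ in parallel with what follows, and answer no if any is found. Compute the factors of $G$ by Lemma \ref{l:sd}. By Scott's theorem and the connected sum construction, $G$ is a 3--manifold group if and only if every factor is. Consider a factor $H$.

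If $H$ is finite, it is a 3--manifold group exactly when it is the group of a closed spherical manifold. Theorem \ref{t:gmw}(\ref{g:geom}) decides this, and we realize $H$ by such a manifold. If $H\cong\bZ\times\bZ/2$, which is decidable, we realize it by $\RP\times S^1$. If $H$ is one-ended, we apply Theorem \ref{t:one} and search for a manifold.

In the remaining case, answer no unless the edge groups have order two and the vertex groups are one-ended 3--manifold groups. Find a manifold for each vertex group. By Remark \ref{r:smith}, each incident edge group is conjugate to the group of a unique projective plane in the boundary, which a search will find. If two ends of edges are assigned the same projective plane, then an involution fixes two edges of the tree, and we answer no by Lemma \ref{l:rp2}. Otherwise we glue along the projective planes and obtain a manifold with fundamental group $H$.

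If all the factors have been realized, take the connected sum of their manifolds with copies of $S^1\times S^2$ for the free part, and cap off all boundary spheres. This gives a manifold $M$ with $\pi_1M\cong G$. It proves Theorem \ref{t:intro} and the first part of Theorem \ref{t:main}.

We claim that if $G$ is the fundamental group of a closed 3--manifold, then $M$ is closed. By the prime decomposition, Kneser's conjecture \cite[Theorem 7.1]{He} and the uniqueness of the Grushko decomposition, every infinite factor is the group of a closed irreducible manifold. Cut that manifold as in the proof of Lemma \ref{l:rp2}. We see that the one-ended vertex groups have virtual cohomological dimension three, and that every involution in them fixes an edge. The first fact shows that the manifolds we found for the vertex groups have only spheres and projective planes in their boundaries. The second shows that all these projective planes are glued. This proves the claim.

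If $G$ is the group of a closed orientable manifold, then its infinite factors are groups of closed orientable aspherical manifolds. The summands that we found for them are then closed and aspherical with the same groups, so $M$ is orientable as well. Finally, $G$ is the group of a closed aspherical manifold if and only if $G$ is one-ended and $M$ is closed, by the discussion at the start of Section \ref{s:decomp}. All these conditions can be read off from $M$ and the graph of groups, which proves the remaining parts of Theorem \ref{t:main}.
\end{proof}

\end{document}
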